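\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bq}{{\bf q}}
\newcommand{\mer}{{\rm merg}}
\newcommand{\rec}{{\rm rec}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large On the cost of recollisions in the Hard-Sphere dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract.} We prove a many-recollision estimate with optimal exponent for
hard spheres of diameter $\e$ in $\R^3$. In an arbitrary collision history, every
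recollision of macroscopic length costs a full cross-section $\e^2$ in phase
volume, and these costs multiply. The estimate holds for any number of particles,
any number of recollisions and any time. As a corollary we bound the recollisions
of a gas in the Boltzmann--Grad limit far beyond Lanford's time. We show that the
exponent is attained by histories with arbitrarily many recollisions.

\vspace{1cm}

\section{Introduction}\label{sec:intro}

Derivations of the Boltzmann equation from the hard-sphere dynamics (H-S dynamics
below) rest on one geometric fact: it is unlikely that two particles collide if
they are already linked by a chain of earlier collisions. Such events are called
{\em recollisions}. They are the cycles of the collision graph. The purpose of this
paper is to determine how unlikely they are when many of them occur together.

Consider $n$ spheres of diameter $\e$ in $\R^3$, with velocities of order one, and
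prescribe which pairs collide in the time interval $(0,T)$. If the graph is a tree,
it has $n-1$ collisions and the corresponding phase volume is of order
$(\e^2T)^{n-1}$, modulo translations. Suppose now that there are $r$ further
collisions. Each of them requires one sphere to be aimed at another, and one expects
an extra factor $\e^{2r}$. The difficulty is that the $r$ conditions are not
independent. They may involve the same particles and the same scattering angles,
and $r$ may exceed by far the dimension $6n$ of the phase space.

For Lanford's theorem \cite{La75} it suffices to discard the first recollision;
see \cite{GST13} for a quantitative version. Finer results require more. In
\cite{BGS17}, one and two recollisions of hard disks are estimated by a
classification of the geometric cases. Pulvirenti and Simonella \cite{PS17} proved
a many-recollision estimate, with a small power of $\e$ for each of $k$ correlated
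groups of particles, and used it to measure the size of chaos for short times. In
the long-time derivation of Deng, Hani and Ma \cite{DHM24}, reviewed in
\cite{BGSS26}, the central step converts the cycles of a collision graph into a
small power of $\e$ by means of an elaborate cutting algorithm; see \cite{Hua26}
for an extension to tori of higher dimension. These methods integrate the
constraints a few at a time. To our knowledge, none of them gives the full
cross-section for every recollision.

We shall prove the following inequality. Let $S_\G$ be the set of initial data
which realize a connected collision history $\G$, and let $\nu$ be the Maxwellian
phase volume modulo translations. Then
\begin{equation}\label{eq:intro}
\int_{S_\G}\ \prod_{c\ \mer}|w_c|^2\ \prod_{c\ \rec}
\Big(1+\frac{\ell_c}{m_c\,\e}\Big)^2\,d\nu\ \le\ (C\e^2T)^{n-1}\;,
\end{equation}
where $C$ is an absolute constant. The first product is over the $n-1$ collisions
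which merge two clusters, and $w_c$ is the relative velocity. The second is over
all recollisions. The {\em length} $\ell_c$ is $|w_c|$ times the duration of the
most recent cycle closed by $c$, and $m_c\le n/4$ is a reduced mass. No set of
configurations is removed, and nothing is assumed on the graph beyond connectedness.
The exponent $2$ on the recollisions is optimal. The weight $\prod|w_c|^2$ can be
dropped if this exponent is replaced by any number smaller than $4/3$.

Our starting point is the change of variables in \cite[Sec.~2.3]{PS15}. There a
trajectory is parametrized by the nodes of a tree. The Jacobian contains $\e^2$ for
each node and no such factor for the recollisions, which moreover destroy the
invertibility of the map. We parametrize a trajectory instead by its {\em initial
positions and final velocities}. For a given history this map is always invertible,
and its Jacobian contains a large factor for each collision, whether it closes a
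cycle or not. The constraints are then never integrated one by one.

Two of the ingredients are classical in the theory of billiards. The uniqueness of
a trajectory with prescribed itinerary, by convexity, underlies the work of Burago,
Ferleger and Kononenko \cite{BFK98}. For point particles it is proved by F\'ejoz,
Knauf and Montgomery \cite{FKM17}. The positivity of the linearized collision law
goes back to Sinai \cite{Si70,SC87}, and was used by Wojtkowski \cite{Wo88} to bound
the entropy of hard spheres from below. What we add is a lower bound of the Jacobian
in terms of the cycles of the graph, obtained from Galilean invariance, and the use
of these facts to estimate phase volumes.

Let us also say what is not proved. We do not obtain a new validity theorem for the
Boltzmann equation. The expansions of \cite{PS17,DHM24} also contain cycles through
{\em overlaps}, i.e.\ contacts without deflection, and these are not covered by
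\eqref{eq:intro}. We do not know whether the weight $\prod|w_c|^2$ can be removed
while keeping the exponent $2$.

\smallskip

The paper is organized as follows. In Section \ref{sec:hist} we define collision
histories and study the map to initial positions and final velocities. In Section
\ref{sec:main} we prove \eqref{eq:intro} and its unweighted version. We then apply
the result to a gas in the Boltzmann--Grad limit, and finally discuss optimality.

\section{Histories}\label{sec:hist}

Section \ref{sec:prel} contains the definitions. In Section \ref{sec:inv} we
introduce the boundary map of a history and show that it is injective. Its Jacobian
is estimated in Section \ref{sec:jac}.

\subsection{Preliminary notions}\label{sec:prel}

We write $z_i=(x_i,v_i)\in\R^6$ for the state of particle $i$, and
$\bz=(\bx,\bv)\in\R^{6n}$, with $n\ge2$. At a collision of $i$ and $j$ we have
$|x_i-x_j|=\e$, and we set
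\[
\om=\frac{x_i-x_j}{\e}\;,\qquad w=v_i-v_j\;,\qquad
p=-w\cdot\om=|w|\cos\varphi>0\;,
\]
the velocities being the incoming ones. The elastic law is
\begin{equation}\label{eq:law}
v_i\to v_i+p\,\om\;,\qquad v_j\to v_j-p\,\om\;.
\end{equation}

A {\em history} $\G$ on $\{1,\dots,n\}$ consists of a finite set of collisions, each
with two distinct participants, and, for each particle, of an ordered list of the
collisions in which it takes part. Histories which differ only by the names of the
collisions are identified. Thus $\G$ is a multigraph on the particles, with an
ordering of the edges at each vertex. We always assume that it is connected. We
denote by $K$ the number of collisions and put
\[
r=K-(n-1)\;.
\]

Fix $T\ge\e$. We say that $\bz$ {\em realizes} $\G$ if there is a motion starting
from $\bz$ at time zero with the following properties.
\begin{itemize}
\item Each collision $c$ of $\G$ takes place, according to \eqref{eq:law}, at a time
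$t_c\in(0,T)$. These times increase strictly along the list of each particle.
\item Apart from these collisions the particles move freely. Any other encounter is
ignored.
\end{itemize}
Two free trajectories have at most one incoming contact. By induction, the motion is
therefore determined by $\bz$ and $\G$. The set $S_\G\subset\R^{6n}$ of the data
realizing $\G$ is open, because all contacts are transversal, and the collision times
and the velocities are smooth functions on it. Clearly $S_\G$ contains all the data
whose true H-S trajectory has history $\G$.

We prolong the motion freely to $[-T,0]$. The path of each particle on $[-T,T]$ is
then divided by its collisions into straight {\em flights}. Simultaneous collisions
involve disjoint pairs, and impose a condition of codimension one on the state
shortly before. They occur on a null set, which we disregard in the integrals.

Let $\bz\in S_\G$ and let $c$ be a collision of $i$ and $j$. If $i$ and $j$ are not
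connected by the collisions occurring before $t_c$, we call $c$ {\em merging} and
set $s_c=-T$. Otherwise we call $c$ a {\em recollision}, and we let $s_c$ be the
largest $s$ such that $i$ and $j$ are connected by the collisions with times in
$[s,t_c)$. There are $n-1$ merging collisions and $r$ recollisions.

In both cases, $i$ and $j$ belong to different components $A_c$ and $B_c$ of the graph
formed by the collisions with times in $(s_c,t_c)$. We define the {\em age}, the
{\em length} and the {\em reduced mass} of $c$ by
\begin{equation}\label{eq:age}
\tau_c=t_c-s_c\;,\qquad \ell_c=\tau_c\,|w_c|\;,\qquad
m_c=\frac{|A_c|\,|B_c|}{|A_c|+|B_c|}\le\frac n4\;,
\end{equation}
and we abbreviate
\[
a_c=\frac{\ell_c}{m_c\,\e}\;.
\]
For instance, if the pairs $(1,2)$, $(2,3)$, $(3,1)$ collide at times $t_1<t_2<t_3$,
the last collision is a recollision of age $t_3-t_1$. In general, $\tau_c$ is at least
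the duration of each of the two flights ending at $c$.

The merging collisions build the whole system from singletons, joining two blocks at
a time. In the product of their reduced masses, the size of each intermediate block
appears once in a denominator and once in a numerator. Hence
\begin{equation}\label{eq:tele}
\prod_{c\ \mer}m_c=\frac1n\;.
\end{equation}

Finally, let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Other temperatures are reduced to this
one by a change of the unit of time. For a function $F$ invariant under translations
of the whole system we set
\[
\int F\,d\nu=\int F\big|_{x_1=0}\ M^{\otimes n}(\bv)\,dx_2\cdots dx_n\,d\bv\;.
\]

\subsection{The boundary map}\label{sec:inv}

The {\em boundary map} of $\G$ is
\begin{equation}\label{eq:Psi}
\Psi:S_\G\to\R^{6n}\;,\qquad \Psi(\bz)=(\by,\bu)\;,\qquad
\by=\bx(-T)=\bx-T\bv\;,\quad \bu=\bv(T)\;.
\end{equation}

Take two motions realizing $\G$ with the same image under $\Psi$, and mark the second
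one by a prime. Their flights are in one-to-one correspondence. Consider two
corresponding flights, with velocities $v,v'$, and two corresponding endpoints
$(t,x)$, $(t',x')$. We attach to them the number
\[
Q=(v'-v)\cdot(x'-x)-\tfrac12\big(|v'|^2-|v|^2\big)(t'-t)\;.
\]
Let $\Delta t,\Delta t'>0$ be the durations of the two flights. Since
$\Delta x=v\Delta t$ and $\Delta x'=v'\Delta t'$, from the initial to the final
endpoint $Q$ increases by
\begin{equation}\label{eq:flight}
\tfrac12\,|v'-v|^2\,(\Delta t+\Delta t')\;.
\end{equation}
At a collision of $i$ and $j$, the second term of $Q_i+Q_j$ does not change, because
both motions conserve the energy of the pair. By \eqref{eq:law}, the jump of
$Q_i+Q_j$ is then
\begin{equation}\label{eq:jump}
(p'\om'-p\,\om)\cdot(\e\om'-\e\om)=\e\,(p+p')(1-\om\cdot\om')\ge0\;.
\end{equation}
Now $Q=0$ at time $-T$, where the positions agree, and $Q=0$ at time $T$, where the
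velocities agree. Therefore the sum of all the nonnegative terms \eqref{eq:flight}
and \eqref{eq:jump} is zero. In particular the first flights have equal velocities.
Since $\by'=\by$, we get $\bz'=\bz$. We have shown:

\begin{prop}\label{prop:inj}
For every history $\G$, the map $\Psi$ is injective on $S_\G$.
\end{prop}

\subsection{The Jacobian}\label{sec:jac}

We first recall the linearization of one collision. Let $\xi=x_i-x_j$, and let
$\delta\xi,\delta w$ be variations of the incoming free motion, evaluated at the
unperturbed collision time. The collision time and the normal vary by
\[
\delta t=-\frac{\om\cdot\delta\xi}{\om\cdot w}\;,\qquad
\delta\om=\frac1\e\,E\,\delta\xi\;,\qquad\mbox{where}\quad
Eq=q-\frac{\om\cdot q}{\om\cdot w}\,w\;.
\]
Let $R_0q=q-2(\om\cdot q)\om$. Differentiating the relation $w^+=R_0w$, and correcting
the positions for the shift $\delta t$, we find
\[
\delta\xi^+=R_0\,\delta\xi\;,\qquad
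\delta w^+=R_0\Big(\delta w+\frac2\e\,\Lambda\,\delta\xi\Big)\;,\qquad
\Lambda=p\,E^TE\;.
\]
The symmetric matrix $\Lambda$ vanishes on $w$. On $w^\perp$ its eigenvalues are
$|w|/\cos\varphi$ and $|w|\cos\varphi$. The centre of mass of the pair is not affected
by the collision.

To write this in $\R^{3n}$, set $D\bq=q_i-q_j$ and
\[
L=\Lambda^{1/2}D:\R^{3n}\to w^\perp\;.
\]
Let $R$ be the orthogonal reflection of $\R^{3n}$ which exchanges the
$\om$-components of $q_i$ and $q_j$. Then
\begin{equation}\label{eq:lin}
\delta\bx^+=R\,\delta\bx\;,\qquad
\delta\bv^+=R\big(\delta\bv+\e^{-1}L^TL\,\delta\bx\big)\;.
\end{equation}

The change of variables $(\bx,\bv)\to(\by,\bv)$ preserves the volume. Hence the
modulus $J$ of the Jacobian determinant of $\Psi$ is $|\det P(T)|$, where
$P(t)=\partial\bv(t)/\partial\bv$ is computed at fixed $\by$. We claim that
\[
\frac{\partial\bx(t)}{\partial\bv}=\Si(t)P(t)
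\]
with $\Si(t)$ symmetric and positive definite. Before the first collision this holds
with $P=I$ and $\Si=(t+T)I$. Between collisions $P$ is constant and $\dot\Si=I$. At a
collision, \eqref{eq:lin} gives
\begin{equation}\label{eq:ric}
P^+=R\big(I+\e^{-1}L^TL\Si\big)P\;,\qquad
\Si^+=R\big(\Si^{-1}+\e^{-1}L^TL\big)^{-1}R\;.
\end{equation}
The claim follows, together with the bound $\Si\le2T\,I$. (The recursion
\eqref{eq:ric} is that of a Kalman filter, in which each collision measures its own
impact parameter.) Calling $\Si_c$ the value of $\Si$ just before $c$, we obtain
\begin{equation}\label{eq:J}
J=\prod_{c}\ \det{}_{w_c^\perp}\big(I+\e^{-1}L_c\Si_cL_c^T\big)\;.
\end{equation}

Every collision decreases $\Si$, up to the reflection $R$. The point is that it does
not do so in the directions of rigid translation of a cluster containing both
participants. Fix $c$, and let $\Pi$ be the orthogonal projection of $\R^{3n}$ onto the
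vectors which are constant on $A_c$, constant on $B_c$, and zero elsewhere. We show that
\begin{equation}\label{eq:key}
\Si(t)\ge(t-s_c)\,\Pi\qquad\mbox{for}\quad s_c<t<t_c\;.
\end{equation}

The inequality holds in the limit $t\downarrow s_c$, and it is preserved between
collisions because $I\ge\Pi$. Consider a collision $b$ with $t_b\in(s_c,t_c)$. By the
definition of $A_c$ and $B_c$, its participants are both in $A_c$, or both in $B_c$, or
both outside $A_c\cup B_c$. Thus $D_b\Pi=0$, which implies
\[
L_b\Pi=0\;,\qquad R_b\Pi=\Pi=\Pi R_b\;.
\]
For a positive definite $\Si$ and $s>0$, one has
\[
\Si\ge s\Pi\quad\Longleftrightarrow\quad
\|\Si^{-1/2}\Pi\|^2\le s^{-1}\quad\Longleftrightarrow\quad
\Pi\Si^{-1}\Pi\le s^{-1}\Pi\;.
\]
By \eqref{eq:ric}, the matrix $\Pi\Si^{-1}\Pi$ is not changed by the collision $b$.
This proves \eqref{eq:key}.

Since one participant of $c$ is in $A_c$ and the other in $B_c$, we have
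$D_c\Pi D_c^T=(|A_c|^{-1}+|B_c|^{-1})I=m_c^{-1}I$. Therefore
\begin{equation}\label{eq:LSL}
L_c\Si_cL_c^T\ge\frac{\tau_c}{m_c}\,\Lambda_c\qquad\mbox{on }w_c^\perp\;.
\end{equation}
The determinant is monotone on positive matrices, so the factor of $c$ in \eqref{eq:J}
is at least
\begin{equation}\label{eq:factor}
\Big(1+\frac{a_c}{\cos\varphi_c}\Big)\big(1+a_c\cos\varphi_c\big)\ge(1+a_c)^2\;.
\end{equation}
We summarize the computation as follows.

\begin{prop}\label{prop:jac}
For every history $\G$, almost everywhere on $S_\G$, one has
$J\ge\prod_c(1+a_c)^2$.
\end{prop}

\section{The many-recollision estimate}\label{sec:main}

It remains to bound the volume of the image of $\Psi$. The only information we use is
that a connected system cannot be too spread out.

Choose a spanning tree of $\G$. Represent each particle by a segment, on which its
collisions in the spanning tree are marked in their order, and join by a link the two
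marks of each such collision. The result is again a tree. A depth-first walk on it,
started at the initial end of segment $1$, passes twice through every edge. It meets the
initial ends of the segments in some order $\pi(1)=1,\pi(2),\dots,\pi(n)$, which depends
only on $\G$.

Given $\bz\in S_\G$, map the segments onto the paths of the particles on $[-T,T]$. The
links are mapped to segments of length $\e$. By conservation of energy,
$\sum_i|v_i(t)|\le\sqrt n\,|\bu|$ at all times. Hence the paths have total length at
most $2T\sqrt n\,|\bu|$. Using $\e\le T$, we get
\begin{equation}\label{eq:tour}
d(\by):=\sum_{k=1}^{n-1}|y_{\pi(k+1)}-y_{\pi(k)}|
\le4T\sqrt n\,|\bu|+2n\e\le T\Big(\frac{|\bu|^2}4+18\,n\Big)\;.
\end{equation}

Let $g$ be any probability density on $\R^3$. For $F$ invariant under translations,
$\int F\,d\nu=\int g(y_1)F\,M^{\otimes n}(\bv)\,d\bz$. Moreover
$M^{\otimes n}(\bv)=M^{\otimes n}(\bu)$. Propositions \ref{prop:inj} and
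\ref{prop:jac}, followed by \eqref{eq:tour}, yield
\begin{align}
\int_{S_\G}\prod_c(1+a_c)^2\,d\nu
&\le\int_{\Psi(S_\G)}g(y_1)\,M^{\otimes n}(\bu)\,d\by\,d\bu\nonumber\\
&\le e^{18n}\int e^{|\bu|^2/4}M^{\otimes n}(\bu)\,d\bu\,
\int g(y_1)\,e^{-d(\by)/T}\,d\by\nonumber\\
&=e^{18n}\,2^{3n/2}\,(8\pi T^3)^{n-1}\;.\label{eq:all}
\end{align}
For a merging collision $\tau_c\ge T$. Thus, by \eqref{eq:tele},
\[
\prod_{c\ \mer}(1+a_c)^2\ge n^2\Big(\frac T\e\Big)^{2(n-1)}\prod_{c\ \mer}|w_c|^2\;.
\]
Inserting this in \eqref{eq:all}, we arrive at our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge2$, all $0<\e\le T$ and every
connected history $\G$ on $n$ particles,
\begin{equation}\label{eq:main}
\int_{S_\G}\ \prod_{c\ \mer}|w_c|^2\ \prod_{c\ \rec}
\Big(1+\frac{\ell_c}{m_c\,\e}\Big)^2\,d\nu\ \le\ (C\e^2T)^{n-1}\;.
\end{equation}
\end{thm}

In particular, the data for which all merging collisions have relative speed at least
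$\delta$, and all $r$ recollisions have length at least $\ell$, have measure at most
\[
\big(C\delta^{-2}\e^2T\big)^{n-1}\,\big(n\e/\ell\big)^{2r}\;.
\]

\smallskip
\noindent{\bf Remark 1\ \ } In dimension $d$ the left side of \eqref{eq:factor} becomes
$(1+a_c/\cos\varphi_c)(1+a_c\cos\varphi_c)^{d-2}$. Hence Theorem \ref{thm:main} holds
for every $d\ge2$, with $C=C(d)$ and all the exponents $2$ replaced by $d-1$, provided
that $|w_c|$ is replaced by $|w_c\cdot\om_c|$ when $d\ge4$. The proof is also unchanged
if the contact condition of $c$ is $x_i-x_j=k_c+\e\om$ with a prescribed vector $k_c$.
The $k_c$ cancel in \eqref{eq:jump}, and they only shift the differences in
\eqref{eq:tour} by fixed vectors. This covers the histories on a torus with given
winding numbers.

\smallskip

We now remove the weight on the merging collisions. For this we need the following
bound, in which the recollisions play no role: for $1\le q<4$,
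\begin{equation}\label{eq:tree}
\int_{S_\G}\prod_{c\ \mer}|w_c|^{-q}\,d\nu\le2^K\,(C_q\,\e^2T)^{n-1}\;.
\end{equation}
We integrate over the relative translations of the merging clusters, as is usual in
dynamical cluster expansions \cite{BGSS23}.

Split $S_\G$ according to the list $(c_1,\dots,c_{n-1})$ of the merging collisions in
chronological order. There are at most $\binom K{n-1}(n-1)!\le2^K(n-1)!$ lists. A list
determines the blocks $A_k,B_k$ joined by $c_k$, and their reduced mass $m_k$. Let
$\xi_k$ and $U_k$ be the differences between the mean positions and between the mean
velocities of $A_k$ and $B_k$ at time zero. These are Jacobi coordinates. Under $\nu$,
the $\xi_k$ are distributed according to the Lebesgue measure, and the $U_k$ are
independent centred Gaussians with covariance $m_k^{-1}I$.

The two flights which end at $c_k$ are determined by earlier collisions inside $A_k$ and
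inside $B_k$ respectively, and these collisions are specified by $\G$. By Galilean
invariance, the relative position along the two flights has the form
\[
\xi_k+\alpha_k+t\,(U_k+\beta_k)\;,
\]
where $\alpha_k,\beta_k$ depend only on the variables $(\xi_l,U_l)$ with $l<k$. Fix those
variables and $U_k$. Then $w_{c_k}=U_k+\beta_k$, and the set of the $\xi_k$ which produce
an incoming contact in the time interval $dt$ has volume $\pi\e^2|w_{c_k}|\,dt$. Since
$0\le q-1<3$,
\[
\sup_{\beta\in\R^3}\ \mathbb E\,|U_k+\beta|^{1-q}\le C_q\,m_k^{(q-1)/2}\;.
\]
We integrate successively for $k=n-1,\dots,1$, dropping all the other constraints except
$0<t_{c_1}<\dots<t_{c_{n-1}}<T$. By \eqref{eq:tele}, each list contributes at most
$(\pi C_q\,\e^2T)^{n-1}/(n-1)!$. This proves \eqref{eq:tree}.

Let now $2/3\le\gamma<4/3$. Put $\theta=\gamma/2$ and $q=2\theta/(1-\theta)\in[1,4)$.
Then
\[
\prod_{c\ \rec}(1+a_c)^\gamma=
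\Big[\prod_{c\ \mer}|w_c|^2\prod_{c\ \rec}(1+a_c)^2\Big]^{\theta}\,
\Big[\prod_{c\ \mer}|w_c|^{-q}\Big]^{1-\theta}\;.
\]
H\"older's inequality, with \eqref{eq:main} and \eqref{eq:tree}, gives the next
statement. Smaller values of $\gamma$ follow by monotonicity.

\begin{thm}\label{thm:unw}
Let $0<\gamma<4/3$. There is a constant $C_\gamma$ such that, for all $0<\e\le T$ and
every connected history $\G$ with $n$ particles and $K$ collisions,
\[
\int_{S_\G}\ \prod_{c\ \rec}\Big(1+\frac{\ell_c}{m_c\,\e}\Big)^\gamma\,d\nu
\ \le\ C_\gamma^K\,(\e^2T)^{n-1}\;.
\]
\end{thm}

\subsection{Recollisions in the Boltzmann--Grad limit}\label{sec:gas}

Consider a gas with a random finite number of hard spheres. We assume that its initial
correlation functions satisfy the usual bound of Lanford's theory,
\begin{equation}\label{eq:hyp}
\rho_n(\bz)\le(\kappa\,\e^{-2})^n\prod_{i=1}^nh(x_i)M(v_i)\;,\qquad n\ge1\;,
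\end{equation}
where $\kappa>0$, $0\le h\le1$ and $h\in L^1(\R^3)$. The H-S flow is then defined almost
surely for all times \cite{Al75}.

A {\em causal cluster} is a nonempty set $\CC$ of collisions of the gas in $(0,T)$ which
forms a connected graph and which, together with a collision of a particle, contains all
the earlier collisions of that particle. Examples are the connected components of the
collision graph, and the set of all the collisions which influence a given particle at a
given time. The initial states of the particles of $\CC$ realize the history of $\CC$.
Recollisions and their lengths are understood with respect to this history.

\begin{cor}\label{cor:gas}
Assume \eqref{eq:hyp} and let $0<\gamma<4/3$. There is $C=C(\gamma,\kappa,\|h\|_1)$ such
that, for all $T\ge\e$, $\ell>0$, $K\ge1$ and $k\ge0$, the expected number of causal
clusters with $K$ collisions, at least $k$ of which are recollisions of length at least
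$\ell$, is bounded by
\begin{equation}\label{eq:gas}
\e^{-2}\,\big(C(K+T)\big)^K\,\big(K\e/\ell\big)^{\gamma k}\;.
\end{equation}
Moreover the following statements hold.
\begin{itemize}
\item[(i)] Fix any $T$ and $\ell$. With probability tending to one as $\e\to0$, no causal
cluster in the whole gas with $K\le|\log\e|/(4\log|\log\e|)$ has two recollisions of
length at least $\ell$.
\item[(ii)] Fix $0<\delta\le1/4$ and let $T\le\e^{-\delta}$. With probability $1-O(\e)$,
every causal cluster with $K\le\e^{-\delta}$ has at most $12+8\delta K$ recollisions of
length at least $\sqrt\e$.
\item[(iii)] If $T$ is smaller than a constant depending only on
$\gamma,\kappa,\|h\|_1$, the expected number of causal clusters of any size with exactly
$r\ge1$ recollisions, all of length at least $\ell$, is at most
$\e^{-2}\big(Cr^{1+\gamma}(\e/\ell)^\gamma\big)^r$.
\end{itemize}
\end{cor}

Notice that the times in (i) and (ii) are not restricted by any assumption on the
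Boltzmann equation.

To prove the corollary, we first count the connected histories with $n$ particles and
$K=n-1+r$ collisions. Choose a spanning tree and root it at particle $1$. There are at
most $4^n(n-1)!$ labelled rooted trees with ordered children, and at most $2^n$ ways of
placing the edge to the parent in the lists of the particles. Insert the remaining $r$
collisions one after the other. Each insertion chooses two places in the lists, among at
most $n+2K\le4K$. Every history is obtained at least $r!$ times, and $K^r/r!\le e^K$. The
number of histories is therefore at most
\[
8^n\,(n-1)!\,\frac{(4K)^{2r}}{r!}\le C^K\,(n-1)!\,K^r\;.
\]

A causal cluster with $n$ particles gives rise to $n!$ pairs, each made of an ordered
$n$-tuple of particles of the gas and of a history realized by their initial states.
Different clusters give different pairs. We use \eqref{eq:hyp}, integrate $h(x_1)$, bound
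the other factors $h$ by one, and apply Theorem \ref{thm:unw}. Summing over the clusters
with given $n$ and $r$, we find
\begin{equation}\label{eq:mean}
\mathbb E\sum_{\CC}\ \prod_{c\ \rec}(1+a_c)^\gamma\le\e^{-2}\,C^K\,K^r\,T^{n-1}\;.
\end{equation}
Since $m_c\le K$, a recollision of length at least $\ell$ has $a_c\ge\ell/(K\e)$. The sum
of $K^rT^{n-1}$ over $n-1+r=K$ is at most $(K+T)^K$. This gives \eqref{eq:gas}.

For (i), take $\gamma=5/4$ and $k=2$. In the stated range of $K$, the sum of
\eqref{eq:gas} is at most $\e^{-2-1/4+5/2-o(1)}$, which tends to zero.

For (ii), take $\gamma=1$, $\ell=\sqrt\e$ and $k=12+8\delta K$. Then
$K\e/\ell\le\e^{1/4}$, and $(C(K+T))^K\le2^{-K}\e^{-2\delta K}$ for small $\e$. Hence
\eqref{eq:gas} is at most $2^{-K}\e$, and we sum over $K$.

For (iii), let $CT\le1/2$ in \eqref{eq:mean}, so that $C^KT^{n-1}\le(2C)^r2^{-K}$. The
expected number in question is at most
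\[
\e^{-2}\,(2C)^r\,(\e/\ell)^{\gamma r}\sum_{K\ge1}2^{-K}K^{(1+\gamma)r}\;,
\]
and the last sum is bounded by $(C'r)^{(1+\gamma)r}$. The corollary is proved.

\subsection{Optimality}\label{sec:opt}

Observe first that a gain for each recollision, regardless of its length, is impossible.
If $\G$ is realized for $\e=1$, then by scaling positions and times we get
$\nu(S_\G)\ge c_\G\,\e^{3(n-1)}$ for small $\e$. This power does not depend on $r$,
whereas $n$ balls can undergo exponentially many collisions \cite{BI21}. In these scaled
motions all the recollisions have length $O(\e)$.

We turn to macroscopic recollisions. A {\em point motion} with history $\G$ is a
piecewise free motion of $n$ points on $[-T,T]$ such that:
\begin{itemize}
\item the velocities change only at the collisions of $\G$, which occur in the prescribed
orders at distinct times of $(0,T)$;
\item at a collision the two points coincide, their total momentum and energy are
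conserved, and their velocities do change;
\item no other coincidence of two points occurs in $[0,T]$.
\end{itemize}

Point motions exist with arbitrarily many recollisions. For $1\le a,b\le k$, consider the
free trajectories
\[
t\mapsto(t-a,\,a,\,0)\;,\qquad t\mapsto(kb,\,t-kb,\,0)\;.
\]
Those of the same family never meet. Two of different families meet exactly at time
$a+kb$, and these times are distinct. Take $T>k+k^2$, and let the two particles exchange
their velocities at each meeting. This is a point motion with $n=2k$, $K=k^2$ and
$r=(k-1)^2$.

Fix a point motion, and let $(\by^0,\bu^0)$ be its initial positions and final
velocities. We construct H-S trajectories close to it by minimizing the action; compare
the shadowing results for degenerate billiards in \cite{Bo16}. The unknowns are the times
$t_c$ and the positions $x_c^i,x_c^j$ of the two participants of each collision, subject
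to
\begin{equation}\label{eq:con}
|x_c^i-x_c^j|\le\e\;.
\end{equation}
They range in a small compact neighbourhood of their values in the point motion. Given
$(\by,\bu)$, the path of particle $i$ starts from $y_i$ at time $-T$ and goes straight
from one collision point to the next. It leaves its last collision point
$(t_i^*,x_i^*)$ with velocity $u_i$. Set
\[
{\mathcal A}=\sum\frac{|\Delta x|^2}{2\Delta t}
-\sum_{i=1}^n\Big(u_i\cdot x_i^*-\frac12|u_i|^2\,t_i^*\Big)\;,
\]
where the first sum is over all the flights except the last one of each particle.

For $\e=0$ and $(\by,\bu)=(\by^0,\bu^0)$, the point motion is the only minimizer. Indeed,
mark a competitor by a prime and use, for each flight, the identity
\[
\frac{|\Delta x'|^2}{2\Delta t'}
=v\cdot\Delta x'-\frac12|v|^2\Delta t'+\frac12|v'-v|^2\Delta t'\;.
\]
By the conservation laws, the terms linear in the unknowns cancel. We are left with
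${\mathcal A}'-{\mathcal A}=\frac12\sum|v'-v|^2\Delta t'$. If this vanishes, all the
velocities agree. Then the collision points agree too, by induction, because two free
trajectories with different velocities meet at most once.

By compactness, there is a bounded open neighbourhood $O$ of $(\by^0,\bu^0)$ such that,
for $(\by,\bu)\in O$ and $\e$ small, every minimizer is close to the point motion. In
particular only the constraints \eqref{eq:con} can be active. Let $[\,\cdot\,]$ denote the
jump at a collision. Varying $t_c$, and varying $x_c^i,x_c^j$ together, we obtain the
conservation of energy and momentum. For $\e>0$, varying $x_c^i-x_c^j$ we obtain
\[
[v_i]=\lambda_c\,(x_c^i-x_c^j)\;,\qquad\lambda_c\ge0\;,
\]
with $\lambda_c=0$ unless equality holds in \eqref{eq:con}. But $[v_i]$ is close to a
nonzero vector. Hence $|x_c^i-x_c^j|=\e$ and $[v_i]=p\,\om$ with $p>0$. Conservation of
energy forces $p=-w\cdot\om$, which is the law \eqref{eq:law}.

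The minimizer therefore realizes $\G$, and $O\subset\Psi(S_\G)$. It has no other contact
in $[0,T]$. In fact, near a collision of $i$ and $j$ their distance decreases to $\e$ and
then increases, and at all other times it is close to the positive distance in the point
motion. So the minimizer is a true H-S trajectory. By Proposition \ref{prop:inj}, these
trajectories make up the whole set $\Psi^{-1}(O)$. On this set the durations of the
flights, the $|w_c|$ and the $\cos\varphi_c$ are bounded above and below, and hence so are
the $\ell_c$.

Finally we compute the volume. Fix $(\by,\bu)\in O$. The minimizer for $\e=0$ satisfies the
conservation laws, so it is unique by the argument above. Consequently the minimizers
converge as $\e\to0$, and so do $t_c$, $w_c$, $\om_c=[v_i]/|[v_i]|$, $L_c$ and $R_c$.
Formulas \eqref{eq:J} and \eqref{eq:ric} can be written as
\begin{gather*}
\e^{2K}J=\prod_c\det{}_{w_c^\perp}\big(\e I+L_c\Si_cL_c^T\big)\;,\\
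\Si^+=R\Big(\Si-\Si L^T\big(\e I+L\Si L^T\big)^{-1}L\Si\Big)R\;.
\end{gather*}
By \eqref{eq:LSL} and $\Si\le2T\,I$, the matrices $L_c\Si_cL_c^T$ are bounded above and
below on $w_c^\perp$, uniformly in $\e$ and in $O$. By induction on the collisions, every
$\Si_c$ converges. Thus $\e^{2K}J$ stays between two positive constants and tends to a
function ${\mathcal D}(\by,\bu)$. The volume of $\Psi^{-1}(O)$ is $\int_OJ^{-1}$, and
dominated convergence gives the last result.

\begin{thm}\label{thm:opt}
Let $\G$ be the history of a point motion, with $K$ collisions. There is an open set $O$ of
boundary data such that, for $\e$ small, every point of $\Psi^{-1}(O)$ generates a H-S
trajectory whose collisions in $(0,T)$ are exactly those of $\G$. Their lengths and relative
speeds are bounded above and below uniformly in $\e$, and
\[
\lim_{\e\to0}\ \e^{-2K}\,\big|\Psi^{-1}(O)\big|
=\int_O\frac{d\by\,d\bu}{{\mathcal D}(\by,\bu)}\ \in(0,\infty)\;.
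\]
\end{thm}

The sets $\Psi^{-1}(O)$ are uniformly bounded, so their contribution to the left side of
\eqref{eq:main} is at least a constant times $\e^{2K-2r}=\e^{2(n-1)}$. For these histories,
then, the two sides of \eqref{eq:main} have the same order in $\e$, and the exponent $2$
cannot be increased for even one of the recollisions.

\end{document}
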